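# Families of Thue equations twisted by units: a polynomial bound for the number of solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a number field of degree $d\ge3$, let $\alpha\in K^\times$, and let $U$ be a group of units of $K$ of rank $r$. The minimal polynomials of the numbers $\alpha\varepsilon$, $\varepsilon\in U$, define a family of binary forms $F_\varepsilon$. We prove that the Thue equations $F_\varepsilon(x,y)=\pm1$ of degree at least $3$ have altogether at most $d^{\kappa(r+1)}$ solutions with $xy\ne0$, where $\kappa$ is an absolute constant. The result extends to Thue–Mahler equations and to an arbitrary base number field.

**Keywords:** Thue equations, Thue–Mahler equations, twisted binary forms, subspace theorem.

## 1. The main result

Let $K$ be a number field of degree $d\ge 3$ and let $\alpha\in K^\times$. For a unit $\varepsilon$ of $K$, let $F_\varepsilon\in\mathbb Z[X,Y]$ be the homogenized minimal polynomial of $\alpha\varepsilon$ over $\mathbb Z$. A solution of $F_\varepsilon(x,y)=m$ is *nontrivial* if $xy\neq0$.

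Levesque and Waldschmidt [LW1] proved that, for given $m\neq0$, the equations of degree at least $3$ in this family have only finitely many nontrivial solutions in all. Two questions follow: how large are these solutions, and how many are there?

For the first question, an effective bound is conjectured in [LW2]. It is proved in [LW3] when $\varepsilon$ runs through the powers of a totally real unit, and in [LW4] for the powers of any unit of infinite order. See [HZ] for several exponents. An effective form of Vojta's inequality has also recently been announced by OpenAI (see [Kr]); we do not use it.

We treat the second question. For a single form, Bombieri and Schmidt [BoS] showed that $F(x,y)=\pm1$ has $O(d)$ solutions, whatever the coefficients of $F$. For a family, the bound of [LW1] depends on $\alpha$ and $K$. The uniform theorems on unit equations [ESS] can remove this dependence, but they give bounds exponential in $d$, even for twists by the powers of one unit. The reason is that $x-\alpha\varepsilon y$ still ranges over a coset of the whole unit group. We obtain a polynomial bound.

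Below, the $\kappa_i$ are effectively computable absolute constants.

**Theorem 1.1.** *Let $U$ be a group of units of $K$ of rank $r$. Let $s\ge1$, and let $p_1,\dots,p_{s-1}$ be primes. There are at most*
$$(2ds)^{\kappa_1(r+1)}(\kappa_1d)^{2s}$$
*triples $(\varepsilon,x,y)\in U\times\mathbb Z^2$ such that*
$$[\mathbb Q(\alpha\varepsilon):\mathbb Q]\ge3,\qquad xy\ne0,\qquad \gcd(x,y)=1,$$
*and $F_\varepsilon(x,y)$ has no prime factor outside $\{p_1,\dots,p_{s-1}\}$.*

For the families of [LW3] and [LW4], this reads as follows.

**Corollary 1.2.** *Let $\epsilon$ be a unit of $K$ of infinite order, and put $F_a=F_{\epsilon^a}$. At most $d^{\kappa_2}$ triples $(a,x,y)\in\mathbb Z^3$ satisfy*
$$F_a(x,y)=\pm1,\qquad xy\ne0,\qquad \deg F_a\ge3 .$$

So all but $d^{\kappa_2}$ of these equations have only trivial solutions, however $K$, $\alpha$ and $\epsilon$ are chosen. For $\alpha=x=y=1$ we are counting the $a$ such that $1-\epsilon^a$ is a unit, and in that case Silverman [Si] proved the sharper bound $d^{1+o(1)}$. Our method does not bound the size of the solutions, so it does not prove the conjecture of [LW2].

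We deduce Theorem 1.1 from a statement about unit equations whose coefficients vary freely in a subfield. Let $k$ be a number field, and let $S$ be a set of $s$ places of $k$ containing the archimedean ones. For a finite extension $L$ of $k$, write $O_{L,S}$ for its ring of $S$-integers.

**Theorem 1.3.** *Let $K/k$ be an extension of degree $d\ge3$, let $\alpha,\beta\in K^\times$, and let $\Gamma$ be a subgroup of $O_{K,S}^\times$ of rank $r$. The set*
$$\mathcal T=\bigl\{t\in K:\ [k(t):k]\ge3,\quad t\in k^\times\alpha\Gamma,\quad 1-t\in k^\times\beta\,O_{K,S}^\times\bigr\}$$
*has at most $(2ds)^{\kappa_3(r+1)}(\kappa_3d)^{2s}$ elements.*

*Proof of Theorem 1.1.* Take $k=\mathbb Q$, $S=\{\infty,p_1,\dots,p_{s-1}\}$ and $\Gamma=U$. For a prime $p$, Gauss's lemma gives
$$|F_\varepsilon(x,y)|_p=\prod_\gamma\frac{|x-\gamma y|_p}{\max\{1,|\gamma|_p\}},$$
where $\gamma$ runs over the conjugates of $\alpha\varepsilon$ in $\overline{\mathbb Q}_p$. No factor exceeds $1$. So for the triples being counted, $|x-\alpha\varepsilon y|_v=\max\{1,|\alpha|_v\}$ at every place $v$ of $K$ not above $S$. The numbers $x-\alpha\varepsilon y$ therefore lie in a single coset $\beta O_{K,S}^\times$, and $t=\alpha\varepsilon y/x$ belongs to $\mathcal T$. Each $t$ determines $\varepsilon$ up to sign, and so comes from at most four triples. $\square$

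As in [LW3], the proof of Theorem 1.3 uses Siegel's six-term identity. As in [ESS], the subspace theorem is applied to classes of solutions whose absolute values are nearly the same after normalization. The new point is that polynomially many classes suffice. If several conjugates of $t$ are close to $1$, then their quotients are close to $1$. These quotients lie in cosets of groups of rank at most $r$, so they can be classified in advance.

Section 2 contains two elementary lemmas, and §3 the consequences of the subspace theorem that we need. Theorem 1.3 is proved in §4. The examples of §5 show that the bound of Corollary 1.2 cannot be replaced by $o(d)$.

## 2. Notation and two elementary lemmas

The letter $c$ denotes positive, effectively computable constants, which may change from line to line. They are absolute unless an argument is shown.

Let $L$ be a number field. The absolute value $|\cdot|_v$ at a place $v$ extends the usual one on $\mathbb Q$, and $v$ has weight $w_v=[L_v:\mathbb Q_v]/[L:\mathbb Q]$. The archimedean places have total weight $1$. If $L\supset k$, the places above $S$ have total weight at most $s$. For a finitely supported real function $f$ on the places, put
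$$\int f=\sum_vw_vf(v),\qquad \|f\|=\int|f|,\qquad f^+=\max\{f,0\}.$$
The norm of a tuple of functions is the sum of their norms.

For $y\in(L^\times)^N$, put $|y|_v=\max_i|y_i|_v$ and $h(y)=\int\log|y|_v$. The height of $\xi\in L^\times$ is $h(\xi)=h(1,\xi)=\frac12\|\log|\xi|\,\|$. Define the tuple $\ell(y)$ and the *profile* $\pi(y)$ by
$$\ell_i(y)(v)=\log|y_i/y_1|_v,\qquad \pi_i(y)(v)=\log\bigl(|y|_v/|y_i|_v\bigr).$$
Then
$$\min_i\pi_i(y)=0,\qquad \int\pi_i(y)=h(y),\qquad \|\ell(y)\|\le2Nh(y).$$
Since $\pi_i=\max_j\ell_j-\ell_i$, the profile is a positively homogeneous, $c(N)$-Lipschitz function of $\ell(y)$. We call $\pi(y)/h(y)$ the *normalized profile*.

We shall often use the standard volume estimate: in a normed space of dimension $n$, a ball of radius $R$ contains at most $(1+2R/\eta)^n$ points at mutual distance at least $\eta$. It is therefore covered by $(1+4R/\eta)^n$ sets of diameter at most $\eta$.

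**Lemma 2.1.** *Let $[L:\mathbb Q]\le D$ and $X\ge1$. A coset of a subgroup of $L^\times$ of rank at most $\rho$ has at most $(2DX)^{c(\rho+1)}$ elements of height at most $X$.*

*Proof.* The functions $\log|\xi|$ attached to these elements have norm at most $2X$ and lie in an affine space of dimension at most $\rho$. Each is attained at most $2D^2$ times, since $L$ has at most $2D^2$ roots of unity. An element of $L^\times$ of infinite order has height at least $(2D)^{-c}$, by [Do]. So distinct functions are at distance at least $(2D)^{-c}$, and the volume estimate applies. $\square$

A *monomial* will mean a Laurent monomial with a nonzero coefficient. The next lemma plays the role of the analysis of vanishing subsums in [EGST] and [LW1].

**Lemma 2.2.** *Let $M$ be a $3\times3$ matrix of monomials. Suppose that $\det M=0$ and that no $2\times2$ minor is zero. Then the six terms of $\det M$ are constant multiples of one another.*

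*Proof.* Group the signed terms by their exponents. Each group has sum zero, so it has at least two members. The sum of an even term and an odd term is, up to sign, an entry times a minor, and is therefore nonzero. So in a group of size two, both terms have the same parity. As there are three even terms, there cannot be three groups.

Suppose there are two groups. The product of the even terms equals that of the odd terms, up to sign. Comparing exponents, we see that each group has as many even terms as odd terms. The sizes are then $2$ and $4$, and the smaller group has terms of opposite parity. This is impossible. $\square$

## 3. Consequences of the subspace theorem

We use three known results.

**(A)** (Evertse–Ferretti [EF, Theorem 1.1].) Let $n\ge2$ and $0<\delta\le1$. For each place $v$ of $L$, let $\mathcal L_{1v},\dots,\mathcal L_{nv}$ be $n$ of the forms $X_1,\dots,X_n,X_1+\dots+X_n$, and let $c_{1v},\dots,c_{nv}$ be real numbers with sum zero. Assume that $\mathcal L_{iv}=X_i$ and $c_{iv}=0$ for almost all $v$, and that $\sum_v\max_ic_{iv}\le1$. Then the points $y\in L^n$ which satisfy
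$$\prod_v\max_i\bigl(|\mathcal L_{iv}(y)|_v^{w_v}Q^{-c_{iv}}\bigr)\le Q^{-\delta}$$
for some $Q\ge n^{1/\delta}$ lie in at most $c(n)\delta^{-4}$ proper subspaces of $L^n$.

**(B)** (Rémond [R]; for lines, Beukers–Schlickewei [BeS].) Consider an irreducible curve in $\mathbb G_m^2$ over $\overline{\mathbb Q}$, of degree at most $\Delta$, which is not a translate of a subtorus. It has at most $c(\Delta)^{\rho+1}$ points in a coset of a group of rank at most $\rho$.

**(C)** (Evertse [E].) Let $F\in O_{k,S}[X,Y]$ be a form of degree $d\ge3$, irreducible over $k$. The pairs $(x,y)\in O_{k,S}^2$ with $F(x,y)\in O_{k,S}^\times$ define at most $(5\cdot10^6d)^s$ points of $\mathbb P^1(k)$.

**Lemma 3.1.** *Let $n\ge2$, and let $\Pi\subset L^{n+1}$ be the hyperplane $y_0+\dots+y_n=0$. Consider only points of $\Pi$ with nonzero coordinates.*

*(i) Let $0<\lambda\le1$. Let $b_0,\dots,b_n$ be finitely supported functions with $\min_ib_i=0$ and $\sum_i\int b_i=n+\lambda$. The points $y$ with*
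$$h(y)\ge\frac{2n\log n}{\lambda},\qquad \sum_i\int\Bigl(b_i-\frac{\pi_i(y)}{h(y)}\Bigr)^+\le\frac\lambda{2n}$$
*lie in at most $c(n)\lambda^{-4}$ proper subspaces of $\Pi$.*

*(ii) Points of height at least $2n\log n$ whose normalized profiles are at mutual distance at most $1/(2n)$ lie in at most $c(n)$ proper subspaces of $\Pi$.*

*Proof.* Identify $\Pi$ with $L^n$ through $y_1,\dots,y_n$. At each place $v$, discard an index $i$ with $b_i(v)=0$, choosing $i=0$ when possible. Take the other $n$ coordinates as the linear forms in (A). Put
$$\bar b=\frac1n\sum_{i=0}^nb_i,\qquad c_{iv}=\frac{w_v}2\bigl(\bar b(v)-b_i(v)\bigr),\qquad Q=e^{2h(y)}.$$
The conditions on the $c_{iv}$ hold. The logarithm of the product in (A) is at most
$$h(y)-h(y)\int\bar b+\frac{\lambda h(y)}{2n}=-\frac{\lambda h(y)}{2n}.$$
This gives (i), with $\delta=\lambda/(4n)$. For (ii), take $\lambda=1$ and let $b$ be the normalized profile of one of the points. $\square$

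**Lemma 3.2.** *Let $[L:\mathbb Q]\le D$, $N\ge2$ and $0<\lambda\le1$, and let $v_0$ be a place of $L$. In a coset of a subgroup of $(L^\times)^N$ of rank at most $\rho$, the points $y$ with*
$$|y_1+\dots+y_N|_{v_0}\le|y|_{v_0}\,e^{-\lambda h(y)}$$
*lie in at most $(2D/\lambda)^{c(N)(\rho+1)}$ proper subspaces of $L^N$.*

*Proof.* The points with sum zero lie in one subspace. Put $\lambda'=\lambda w_{v_0}\ge\lambda/D$. For the points with $h(y)\le c(N)/\lambda'$, apply Lemma 2.1 to $y_1/y_2$. Each value of this quotient defines a proper subspace.

For the other points, $\ell(y)/h(y)$ lies in a ball of radius $2N$ in a space of dimension at most $\rho+1$. Split them into $(c(N)/\lambda')^{\rho+1}$ classes, in each of which the normalized profiles differ by at most $\lambda'/(4N)$.

Fix a class. Let $(b_1,\dots,b_N)$ be one of its normalized profiles, and let $b_0$ equal $\lambda$ at $v_0$ and $0$ elsewhere. Then $\sum_{i=0}^N\int b_i=N+\lambda'$. For $y$ in the class, put $y_0=-(y_1+\dots+y_N)$ and $\tilde y=(y_0,y)$. We have
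$$h(y)\le h(\tilde y)\le h(y)+\log N,\qquad \pi_0(\tilde y)\ge h(y)b_0,\qquad \pi_i(\tilde y)\ge\pi_i(y)\quad(i\ge1).$$
Hence
$$\sum_{i=0}^N\int\Bigl(b_i-\frac{\pi_i(\tilde y)}{h(\tilde y)}\Bigr)^+\le\frac{\lambda'}{4N}+\frac{(N+1)\log N}{h(y)}\le\frac{\lambda'}{2N},$$
and Lemma 3.1(i) applies. $\square$

**Proposition 3.3.** *Let $L\supset k$, $[L:\mathbb Q]\le D$ and $n\in\{1,2\}$. Let $P,Q\in L[X_1,\dots,X_n]$ be nonzero coprime polynomials of degree at most $\Delta$, not both monomials. Let $\mathcal U$ be a subset of a coset, in $(L^\times)^n$, of a subgroup of $(O_{L,S}^\times)^n$ of rank at most $r$. Suppose that $PQ$ does not vanish on $\mathcal U$, and that the values of $P/Q$ on $\mathcal U$ lie in one coset of $O_{L,S}^\times$.*

*Then $\mathcal U$ is covered by the zero sets of at most $(2Ds)^{c(\Delta)(r+1)}$ nonzero polynomials of degree at most $2\Delta$.*

*Proof.* For $u\in\mathcal U$, let $y$ and $y'$ be the vectors formed by the terms of $P(u)$ and of $Q(u)$. Put
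$$Y=\bigl(y/P(u),\,-y'/Q(u)\bigr),\qquad H=h(Y).$$
The vector $Y$ has $N$ coordinates with sum zero, where $3\le N\le c(\Delta)$. Also $H\ge\max\{h(y),h(y')\}$.

If $H\le c(\Delta)$, apply Lemma 2.1 to a quotient of two terms of $P$ or of two terms of $Q$. Each value gives a binomial equation for $u$. So we may assume that $H$ is large in terms of $\Delta$.

For the places $v$ above $S$, of which there are at most $Ds$, put
$$\mu_v=\log\frac{|y|_v}{|P(u)|_v},\qquad \mu'_v=\log\frac{|y'|_v}{|Q(u)|_v}.$$
Let $\lambda=1/(20N^2s)$. If $\mu_v\ge\lambda H$, then $P$ is not a monomial and Lemma 3.2 applies to $y$. It covers these $u$ by an admissible number of polynomials. The same holds if $\mu'_v\ge\lambda H$.

We may therefore assume that all the $\mu_v,\mu_v'$ are less than $\lambda H$. They are nonnegative at finite places and at least $-\log N$ at archimedean places. Thus
$$\|\mu\|+\|\mu'\|\le2\lambda sH+2\log N.$$

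Above $S$, each coordinate of $\pi(Y)$ differs from that of $(\pi(y),\pi(y'))$ by at most $|\mu_v|+|\mu'_v|$. The total error has norm at most $H/(6N)$. The tuple $(\pi(y),\pi(y'))/H$ is a Lipschitz function of $(\ell(y),\ell(y'))/H$, which lies in a ball of radius $2N$ in a space of dimension at most $r+1$.

Outside $S$, the hypotheses show that $\pi(Y)$ is independent of $u$. So this part of $\pi(Y)/H$ lies on a fixed segment of length at most $N$.

We can consequently split the remaining points into $c(\Delta)^{r+1}$ classes in which $\pi(Y)/H$ varies by at most $1/(2N)$. By Lemma 3.1(ii), each class is covered by $c(\Delta)$ equations
$$P_1(u)/P(u)=Q_1(u)/Q(u).$$
Here $P_1$ and $Q_1$ are linear combinations of the terms of $P$ and $Q$ respectively, and $(P_1,Q_1)$ is not a constant multiple of $(P,Q)$. Since $P$ and $Q$ are coprime and $\deg P_1\le\deg P$, the polynomial $P_1Q-PQ_1$ is nonzero. $\square$

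## 4. Proof of Theorem 1.3

Put $D=[K:\mathbb Q]$, so that $D\le2ds$. Call a quantity *moderate* if it is at most $(2ds)^{c(r+1)}$.

Regard $K$ as a subfield of $\overline{\mathbb Q}$, and let $\Phi$ be the set of its $d$ embeddings in $\overline{\mathbb Q}$ over $k$. For $\tau\in\Phi$, the homomorphism
$$\varphi_\tau(z)=\tau(z)/z$$
is trivial on $k^\times$. Its values lie in the field $L_\tau=K\,\tau(K)$, which has degree at most $dD$.

### First step: the quotients of conjugates

Let $0<\lambda\le1$. Call $\xi\in L_\tau^\times$ *$\lambda$-special* if $h(\xi)\le1/\lambda$, or if $|\xi-1|_v\le e^{-\lambda h(\xi)}$ at some place $v$ above $S$. Call a subset of $K^\times$ a *$\lambda$-cell* if each $\varphi_\tau$ either is constant on it or takes no $\lambda$-special value on it.

*We show that $k^\times\alpha\Gamma$ is a union of at most $(2ds/\lambda)^{c(r+1)}$ $\lambda$-cells.*

It is enough to treat $\alpha\Gamma$. Apply Lemma 2.1, and Lemma 3.2 with $y=(\xi,-1)$. They give a number $Z=(2ds/\lambda)^c$ such that a coset of a subgroup of $L_\tau^\times$ of rank $\rho\ge1$ has at most $Z^\rho$ special elements. We may take $Z\ge2dD^2$. We prove by induction on $r$ that $(2dZ)^{r+1}$ cells suffice.

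Let $\rho_\tau$ be the rank of $\varphi_\tau(\Gamma)$. If $\rho_\tau\ge1$, the elements of $\alpha\Gamma$ at which $\varphi_\tau$ is special form at most $Z^{\rho_\tau}$ cosets of a group of rank $r-\rho_\tau$. By induction, the number of cells needed for all these cosets is at most
$$\sum_{\rho_\tau\ge1}Z^{\rho_\tau}(2dZ)^{r+1-\rho_\tau}\le\tfrac12(2dZ)^{r+1}.$$

To treat the remaining elements, let $k_0$ be the subfield of $K$ fixed by all the $\tau$ with $\rho_\tau=0$. Every $\varepsilon\in\Gamma$ has a positive power in $k_0$. Its norm from $k_0(\varepsilon)$ to $k_0$ is therefore $\zeta\varepsilon^j$, where $j=[k_0(\varepsilon):k_0]\le d$ and $\zeta$ is a root of unity in $K$. So $\varepsilon$ has order at most $2dD^2\le Z$ modulo $\Gamma\cap k_0$.

Since $\Gamma$ has $r+1$ generators, the index of $\Gamma\cap k_0$ in $\Gamma$ is at most $Z^{r+1}$. The remaining elements in each coset of $\Gamma\cap k_0$ form a cell. This completes the induction, and also covers the case $r=0$.

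### Second step: two reductions

The number $1$ is special. So the set of $\tau$ with $\tau(t)=t$, and with it the field $k(t)$, is constant on each cell. Taking $\lambda=1$, we see that the number of fields $k(t)$, $t\in\mathcal T$, is moderate.

If $K'=k(t_0)$ with $t_0\in\mathcal T$, then every $t\in\mathcal T\cap K'$ satisfies
$$t\in k^\times t_0(\Gamma\cap K'),\qquad 1-t\in k^\times(1-t_0)O_{K',S}^\times.$$
We can thus treat these fields one at a time. *From now on, $\mathcal T$ contains only those $t$ with $k(t)=K$.*

Next we show that, for $t_0\in\mathcal T$,
$$\#(\mathcal T\cap k^\times t_0)\le(5\cdot10^6d)^{s+1}.\tag{4.1}$$
The $O_{k,S}$-module $M=(k+kt_0)\cap\beta O_{K,S}$ is projective of rank $2$. Adding at most one prime to $S$, chosen in its Steinitz class, makes it free, with basis $m_1,m_2$ say. The form
$$N_{K/k}\bigl((m_1X+m_2Y)/\beta\bigr)$$
is irreducible, and its coefficients are integral outside the enlarged set. For $t\in\mathcal T\cap k^\times t_0$, the line $k(1-t)$ contains an element of $M\cap\beta O_{K,S}^\times$. This line determines $t$. Hence (4.1) follows from (C).

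### Third step: the distances of the conjugates to 1

For $p\in S$, let $\Omega_p$ be the set of the $d$ embeddings of $K$ in $\overline{k_p}$ over $k$. Give each of them the weight $w_p/d\ge1/D$, and let $\Omega$ be the disjoint union of the $\Omega_p$. The norm defined by these weights extends the norm on functions of the places of $K$ above $S$.

For $t\in\mathcal T$ and $\omega\in\Omega$, put
$$f_t(\omega)=\log|\omega t|,\qquad g_t(\omega)=\log|1-\omega t|,\qquad \delta_t=(-g_t)^+ .$$
Then
$$\|f_t\|\le2h(t),\qquad\|\delta_t\|\le h(t)+\log2,\qquad \|g_t-(f_t^+-\delta_t)\|\le\log2.\tag{4.2}$$

For each $p$, choose $\omega_p\in\Omega_p$ at which $\delta_t$ is largest, and put $\Lambda_p=\delta_t(\omega_p)$. For $\omega\in\Omega_p$, put
$$\theta(\omega)=\log^+\frac1{|\omega t/\omega_pt-1|}\in[0,\infty].$$
We claim that
$$\bigl|\delta_t(\omega)-\min\{\Lambda_p,\theta(\omega)\}\bigr|\le\begin{cases}0&\text{if $p$ is finite},\\ \log4&\text{if $p$ is archimedean}.\end{cases}\tag{4.3}$$

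Both quantities lie in $[0,\Lambda_p]$. So we may assume that $\Lambda_p>0$ in the first case and $\Lambda_p>\log2$ in the second. Put
$$z=|\omega t-1|\ge e^{-\Lambda_p},\qquad z'=\max\{e^{-\Lambda_p},\,|\omega t/\omega_pt-1|\}.$$
If $p$ is finite, then $|\omega_pt|=1$, and the ultrametric inequality gives $z=z'$. If $p$ is archimedean, then $\frac12<|\omega_pt|<\frac32$, so $z'\le4z$ and $z\le\frac52z'$. This proves (4.3).

### Fourth step: counting the classes

Let $\eta\in(0,\frac13]$ be an absolute constant, to be chosen in the sixth step. Call a subset of $\mathcal T$ *narrow* if its elements have height at least $1/\eta$ and the pairs $(f_t,g_t)/h(t)$ are at mutual distance at most $11\eta$.

*We show that $\mathcal T$ is covered by a moderate number of classes modulo $k^\times$, together with at most $(2ds)^{c(r+1)}(cd)^s$ narrow sets.* Here $c$ depends on $\eta$.

Put $\lambda=\eta/s$, and work in one $(\lambda/3)$-cell given by the first step. Suppose that the cell contains an element $t$ with $h(t)<1/\eta$. Then every $\varphi_\tau(t)$ has height less than $2/\eta$ and is special. So every $\varphi_\tau$ is constant on the cell, and the cell lies in one class modulo $k^\times$.

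Otherwise $H=h(t)\ge1/\eta$ throughout the cell. Fix the embeddings $\omega_p$, for which there are $d^s$ choices. Extend $\omega_p$ to an embedding $\iota$ of $\overline{\mathbb Q}$. Each $\omega\in\Omega_p$ equals $\iota\circ\tau$ for some $\tau\in\Phi$, and then $\omega t/\omega_pt=\iota(\varphi_\tau(t))$. So for each $\omega$, one of two things holds:

* $\theta(\omega)$ is independent of $t$;
* $\theta(\omega)\le\frac\lambda3h(\varphi_\tau(t))<\lambda H$ for all $t$.

Let $\theta^*(\omega)$ be $\min\{\theta(\omega)/H,\,2D\}$, rounded down to a multiple of $\lambda$. In the second case it is zero. In the first case it is a monotone function of $H$ with at most $1+2D/\lambda$ values. Hence there are at most $1+2Dds/\lambda$ possible functions $\theta^*$. Fix one of them, and put
$$\delta_t^*(\omega)=\min\{\Lambda_p/H,\ \theta^*(\omega)\}\qquad(\omega\in\Omega_p).$$
By (4.2) we have $\Lambda_p\le2DH$. Then (4.2) and (4.3) give
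$$\|\delta_t/H-\delta^*_t\|\le3\eta,\qquad \|g_t/H-(f_t^+/H-\delta_t^*)\|\le4\eta.\tag{4.4}$$

As $t$ varies, the restrictions of $\delta_t^*$ to $\Omega_p$ are nonnegative and totally ordered. The distance between two of them is therefore the difference of their norms. So the functions $\delta_t^*$ embed isometrically in the $\ell^1$-ball of radius $3$ in $\mathbb R^s$, and they fall into $c^s$ sets of diameter at most $\eta$.

Since $t\in k^\times\alpha\Gamma$, the functions $f_t/H$ lie in a ball of radius $2$ in a space of dimension at most $r+s+1$. They fall into $c^{r+s+1}$ sets of diameter at most $\eta$. By (4.4), the common refinement of these two partitions consists of narrow sets. Multiplying the numbers of choices proves the assertion.

### Fifth step: solutions determined by two quotients

Let $\sigma_1,\sigma_2,\sigma_3\in\Phi$ be distinct. The compositum $L$ of their images has degree at most $d^2D$. For $t\in\mathcal T$, put
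$$t_i=\sigma_i(t),\qquad u=u(t)=(t_1/t_3,\ t_2/t_3).$$
The $t_i$ are distinct and different from $0$ and $1$. The points $u$ lie in a coset of a subgroup of $(O_{L,S}^\times)^2$ of rank at most $r$. Each quotient $(1-t_i)/(1-t_j)$ lies in a fixed coset of $O_{L,S}^\times$.

*We show that, for $A,B\in L[X_1,X_2]$ of degree at most $2$, the number of $t\in\mathcal T$ with*
$$B(u)\ne0,\qquad t_3=A(u)/B(u)\tag{4.5}$$
*is moderate.*

Such a $t$ is determined by $u$, so we count the set $\mathcal U$ of these points $u$. Assume that it is nonempty. Put $X_3=1$ and
$$R_j=\frac{B-X_jA}{B-A}\qquad(j=1,2,3).$$
On $\mathcal U$, neither the numerator nor the denominator vanishes, and $R_j(u)=(1-t_j)/(1-t_3)$.

Let $W$ be a translate of a subtorus of $\mathbb G_m^2$ of positive dimension which meets $\mathcal U$. We claim that $R_1$ and $R_2$ are not both monomials on $W$. The matrix with rows $(1,X_j,R_j)$ is singular on $W$, since $B=AX_j+(B-A)R_j$. Its $2\times2$ minors are nonzero at a point of $\mathcal U$, since the $t_i$ are distinct. If $R_1$ and $R_2$ were monomials, Lemma 2.2 would make the products $X_iR_j$, $i\ne j$, proportional. Then $X_1$ and $X_2$ would be constant on $W$, which is impossible.

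Take first $W=\mathbb G_m^2$, and apply Proposition 3.3 to an $R_j$ which is not a monomial, written in lowest terms. It covers $\mathcal U$ by a moderate number of irreducible curves of degree at most $6$. A curve which is not a translate of a subtorus contributes at most $c^{r+1}$ points, by (B).

Any other curve which meets $\mathcal U$ has a parametrization $z\mapsto u_0\cdot(z^{e_1},z^{e_2})$, where $u_0\in\mathcal U$ and $e_1,e_2$ are bounded coprime integers. At the points of $\mathcal U$, the parameter $z$ lies in a subgroup of $O_{L,S}^\times$ of rank at most $r$. By the claim, Proposition 3.3 applies with $n=1$. It leaves a moderate number of values of $z$, as required.

### Sixth step: Siegel's identity

*We show that, for a suitable $\eta$ and any three distinct embeddings, a narrow set $\mathcal N$ is the union of a set of moderate cardinality and at most $c^{r+1}$ sets on which $(t_1:t_2:t_3)$ is constant.*

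Siegel's identity reads
$$t_1(1-t_2)-t_1(1-t_3)+t_2(1-t_3)-t_2(1-t_1)+t_3(1-t_1)-t_3(1-t_2)=0.\tag{4.6}$$
On a subset where $t_2=\xi t_1$ with a constant $\xi\neq0,1$, it becomes
$$t_1(1-t_2)+(\xi-1)t_1(1-t_3)-t_2(1-t_1)+t_3(1-t_1)-t_3(1-t_2)=0.\tag{4.7}$$
Let $Y$ be the vector of the six terms of (4.6) on $\mathcal N$, or of the five terms of (4.7) on such a subset of $\mathcal N$. We first prove that, in either case, the vectors $Y$ lie in at most $c$ proper subspaces of the hyperplane of vectors with sum zero.

Put $q=t_1/t_2$ and $q'=(1-t_1)/(1-t_2)$. Up to sign, each of $q'$, $t_1/t_3$ and $t_2/t_3$ is a quotient of two coordinates of $Y$. Since $t_2=(q'-1)/(q'-q)$, we obtain $h(t)\le3h(Y)+\log2$. Hence
$$h(Y)\ge h(t)/4\ge1/(4\eta).$$

Write $\ell(Y)=E_0+E(t)$, where $E(t)$ is the contribution of the factors $t_i$ and $1-t_j$ at the places above $S$. The tuple $E_0$ is independent of $t$, because the quotients $t_i/t_j$ and $(1-t_i)/(1-t_j)$ lie in fixed cosets of $O_{L,S}^\times$.

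Pulling back functions from the places of $K$ to those of $L$ along $\sigma_i$ preserves norms. So $E(t)/h(t)$ has norm at most $c$, and it varies by at most $c\eta$ on $\mathcal N$. It follows also that $\|E_0\|\le ch(Y)$.

Split our set into $c\eta^{-2}$ parts on which $h(t)/h(Y)$ and $\|E_0\|/h(Y)$ vary by at most $\eta$. On each part, $\ell(Y)/h(Y)$ varies by at most $c\eta$, and so does the normalized profile. These constants $c$ do not depend on $\eta$. We now fix $\eta$ small enough for Lemma 3.1(ii) to apply with $n=4$ and $n=5$. This gives the required subspaces.

Consider one of the subspaces obtained from (4.6). The six terms, viewed as polynomials in $t_1,t_2,t_3$, span a space of dimension $5$. So the subspace gives a relation
$$a_1t_1+a_2t_2+a_3t_3=b_1t_2t_3+b_2t_1t_3+b_3t_1t_2,$$
with coefficients in $L$ not all zero. After division by $t_3$, it takes the form $A(u)=t_3B(u)$. By the fifth step, the number of solutions with $B(u)\ne0$ is moderate. The other solutions satisfy
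$$a_1t_1+a_2t_2+a_3t_3=0,\qquad b_1/t_1+b_2/t_2+b_3/t_3=0.$$
At least one of these equations is nontrivial. If it has one nonzero coefficient, it has no solution. If it has three, (B) leaves at most $c^{r+1}$ values of $(t_1:t_2:t_3)$. If it has two, then after renumbering the embeddings we have $t_2=\xi t_1$ with $\xi$ constant.

In this last case we use (4.7). Its five terms, viewed as polynomials in $t_1,t_3$, span the space with basis $t_1,t_3,t_1^2,t_1t_3$. So each of the corresponding subspaces gives a nontrivial relation
$$a_1't_1+a_3't_3=t_1(b_1't_1+b_3't_3).$$
If the right side is nonzero, we are again in the situation (4.5). Otherwise both sides vanish, which determines $t_1/t_3$ and hence $(t_1:t_2:t_3)$. This proves the assertion.

### Seventh step: end of the proof

For a nonempty narrow set $\mathcal N$, let $k_{\mathcal N}$ be the field generated over $k$ by the quotients $t/t'$ with $t,t'\in\mathcal N$. If $k_{\mathcal N}=k$, then (4.1) bounds $\#\mathcal N$.

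Otherwise choose $\sigma_1,\sigma_2\in\Phi$ which differ on $k_{\mathcal N}$, choose any third embedding $\sigma_3$, and apply the sixth step. Apart from a moderate number of elements, $\mathcal N$ is covered by at most $c^{r+1}$ subsets $\mathcal N'$ on which $t_1/t_2$ is constant. These subsets are again narrow. Moreover $\sigma_1$ and $\sigma_2$ agree on $k_{\mathcal N'}$, so that
$$[k_{\mathcal N'}:k]\le\tfrac12[k_{\mathcal N}:k].$$

Repeat the procedure on each $\mathcal N'$. It stops after at most $\log_2d$ rounds. The total number of sets met is at most $c^{(r+1)(1+\log_2d)}$, which is moderate. Therefore
$$\#\mathcal N\le(2ds)^{c(r+1)}(5\cdot10^6d)^{s+1}.$$
Combining this with the fourth step and (4.1), we obtain
$$\#\mathcal T\le(2ds)^{c(r+1)}(cd)^{2s}.$$
Theorem 1.3 is proved. $\square$

## 5. Families of examples

In §5.1 and §5.2, let $\epsilon=(1+\sqrt5)/2$.

### 5.1. Families with many nontrivial solutions

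Let $n\ge9$, and let $\alpha$ be a root of
$$X\prod_{a=1}^n(1-\epsilon^aX)=1.$$
The leading coefficient is a unit, so $\alpha$ is an algebraic integer. The equation then shows that $\alpha$ and the numbers $1-\alpha\epsilon^a$ are units. Thus $F_a(1,1)=\pm1$ for $1\le a\le n$. The field $K=\mathbb Q(\alpha,\epsilon)$ has degree $d\le2n+2$.

No monic linear polynomial over $\mathbb Z$ takes values in $\{\pm1\}$ at both $0$ and $1$, and only four monic quadratic polynomials do. So at most eight of the numbers $\alpha\epsilon^a$, $1\le a\le n$, have degree less than $3$. For at least
$$n-8\ge d/2-9$$
values of $a$, the equation $F_a(x,y)=\pm1$ therefore has degree at least $3$ and a nontrivial solution.

By Corollary 1.2, $d$ tends to infinity with $n$. So no bound $o(d)$ holds in that corollary, even for a fixed totally real unit, and even if only the exponents $a$ are counted. We do not know whether $O(d)$ is the true order.

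### 5.2. Quadratic forms

Take $\alpha=1$. For every $a\ge1$, the number $\operatorname{Tr}_{\mathbb Q(\epsilon)/\mathbb Q}(\epsilon^a)-\epsilon^a$ is a unit. Hence $(x,y)=(\operatorname{Tr}(\epsilon^a),1)$ is a nontrivial solution of $F_a(x,y)=\pm1$. The condition on the degree in our theorems is thus necessary.

### 5.3. The fields of Bernstein and Hasse

In [LW3, §4.2], one takes fields of degree $2n$ generated by $\vartheta=(b^{2n}\pm1)^{1/2n}$, with $n\ge2$, and puts $\alpha=b+\vartheta$ and $\epsilon=b^n+\vartheta^n$. By Corollary 1.2, the equations $F_a(x,y)=\pm1$ of degree at least $3$ in such a family have in all at most $(2n)^{\kappa_2}$ nontrivial solutions, whatever the integer $b$.
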